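\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Semiparametric estimation of the memory parameter of moving averages with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limit law of the log-periodogram (Geweke--Porter-Hudak) estimator of the memory parameter of a moving average whose innovations have regularly varying tails of index $\al\in(0,2)$. With $m$ frequencies and tails of Pareto type, the rate is $\sqrt m(\log m)^{1/\al}$. The limit is a scale mixture of normal laws, and its constant is an integrated entropy of squared Bessel functions. For $1<\al<2$ the local Whittle estimator is faster by a power of $m$: its rate is $(m/\log m)^{1/\al}$, and its limit is a ratio of independent stable variables. The main tool is to fix the sizes of the large innovations and to average over their positions.
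\end{abstract}

\section{Estimation problem}\label{s:intro}

Suppose that we observe $X_1,\dots,X_n$ from the stationary moving average
\begin{equation}\label{eq:X}
X_t=\sum_{k\ge0}\psi_kZ_{t-k},\quad t\in\Z,
\end{equation}
where the $Z_t$ are iid copies of a real random variable $Z$ with tail index $\al\in(0,2)$. The transfer function $\Psi(\la)=\sum_k\psi_ke^{ik\la}$ is specified only near the origin, where $|\Psi(\la)|^2$ behaves like a multiple of $\la^{-2d}$. The task is to estimate the \emph{memory parameter} $d$.

The two standard estimators use the periodogram at the $m$ lowest Fourier frequencies. One is the log-periodogram regression of \cite{GPH}. It is asymptotically normal at rate $\sqrt m$ for Gaussian $X$ \cite{RobA,HDB} and, after tapering and pooling, for linear processes with enough moments \cite{Vel,HMS}. The other is the local Whittle estimator of \cite{Kun}. It is asymptotically normal at the same rate under a fourth moment condition \cite{RobB}; see \cite{PS} for the nonstationary case.

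For innovations with infinite variance, both estimators were studied by simulation in \cite{TT}. To our knowledge, neither a rate nor a limit law has been proved for either of them. The closest results concern parametric models: the Whittle estimator has rate $(n/\log n)^{1/\al}$ for ARMA \cite{MGKA} and fractional ARIMA processes \cite{KT96}. These results rest on the limit theory of sample autocovariances \cite{DR}, and they deal with linear functionals of the periodogram, as does \cite{CMS}. For nonlinear functionals, it is shown in \cite{FL,Kni} that the empirical distribution of the Fourier coefficients of heavy-tailed noise has a random limit. This is a law of large numbers, whereas the regression is driven by the fluctuations around it. Wavelet estimators for stable fractional ARIMA processes are treated in \cite{ST}.

Our starting point is the method of Kampf, Shevchenko and Spodarev \cite{KSS}, who estimate the kernel of a stable moving average from a self-normalized smoothed periodogram; see also \cite{KM}. They condition on the sizes of the jumps in a LePage series, so that the positions are iid uniform and second moments become available. Averaging over frequencies then removes the cross terms, and normalization cancels the remaining random factor. We apply this to the logarithm of the periodogram. It has cross terms of all orders, and the problem is to decide which of them survive the averaging.

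The conditions on the model are listed in Section \ref{s:model}, and the estimators are defined in Section \ref{s:est}. Section \ref{s:main} contains the results. Fractional ARIMA processes are discussed in Section \ref{s:ex}, and the remaining questions in Section \ref{s:sum}. The theorems are proved in Appendix A, with the help of lemmata collected in Appendix B.

\section{Conditions on the model}\label{s:model}

Throughout, the innovations satisfy
\begin{enumerate}[{(Z}1)]
\item $\P(|Z|>x)$ is regularly varying at infinity with index $-\al$, $\al\in(0,2)$;
\item $\E Z=0$ if $\al>1$, and $Z$ is symmetric if $\al=1$.
\end{enumerate}
No density is required. In one statement we also need
\begin{enumerate}[{(Z}1)]\setcounter{enumi}{2}
\item $x^\al\P(\pm Z>x)\to c_Zp_\pm$ as $x\to\infty$, where $c_Z>0$ and $p_++p_-=1$.
\end{enumerate}
Put $a(x)=\inf\{y:\P(|Z|>y)\le1/x\}$ and $a_n=a(n)$. The function $a$ is regularly varying with index $1/\al$.

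Let $\psi_k=0$ for $k<0$ and $T_u(\la)=\sum_{k\ge u}\psi_ke^{ik\la}$, so that $T_u=\Psi$ for $u\le0$. We assume that these series converge for small $\la>0$, and that, as $\la\downarrow0$,
\begin{enumerate}[{(F}1)]
\item $|\Psi(\la)|^2=c_\psi\la^{-2d}(1+O(\la^\beta))$ for some $c_\psi,\beta>0$;
\item $\sum_k|\psi_k|^p<\infty$ and $\sum_{u\ge1}|T_u(\la)|^p=O(|\Psi(\la)|^p/\la)$ for every $p$ in some neighbourhood of $\al$.
\end{enumerate}
The first part of (F2), together with \eqref{eq:kar} below and the three series theorem, gives the a.s.\ convergence of \eqref{eq:X}. The second part controls the effect of the two ends of the sample. Fractional ARIMA processes with $-1/\al<d<1-1/\al$ satisfy both conditions, see Section \ref{s:ex}.

\section{Estimators}\label{s:est}

Limits are taken as $n\to\infty$, and $\Rightarrow$ stands for convergence in distribution. We write w.h.p.\ for ``with probability tending to one''. The letters $C,c$ denote positive constants which do not depend on $n$ and may change from line to line. The bandwidth $m=m_n$ always satisfies
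\begin{enumerate}[{(M}1)]
\item $m\to\infty$ and $m\le n^{1-c}$ for some $c>0$.
\end{enumerate}
For $j=1,\dots,m$ put
$$
\la_j=\frac{2\pi j}n,\qquad I_j=\Big|\sum_{t=1}^nX_te^{it\la_j}\Big|^2,\qquad \nu_j=\log j-\frac1m\sum_{l=1}^m\log l .
$$
By Stirling's formula, $\nu_j=1+\log(j/m)+O(m^{-1}\log m)$. Hence
\begin{equation}\label{eq:nu}
\sum_j\nu_j=0,\qquad \sum_j\nu_j^2\sim m,\qquad \sum_j|\nu_j|^p=O(m)\ \text{ for }p>0,\qquad \max_j|\nu_j|\le\log m .
\end{equation}
The \emph{log-periodogram estimator} and the \emph{local Whittle estimator} are
$$
\hat d=-\frac{\sum_j\nu_j\log I_j}{2\sum_j\nu_j^2},\qquad
\tilde d=\operatorname*{argmin}_{\delta\in\R}\ \sum_je^{2\delta\nu_j}I_j .
$$
The proofs show that both are well defined w.h.p.; otherwise they are set to zero. Neither changes if all $I_j$ are divided by a common random factor, and neither uses $\al$.

\begin{remark}
The usual local Whittle contrast $\log(m^{-1}\sum_j\la_j^{2\delta}I_j)-2\delta m^{-1}\sum_j\log\la_j$ equals $\log(m^{-1}\sum_je^{2\delta\nu_j}I_j)$. Minimizing it over a compact interval with $d$ in its interior gives $\tilde d$ w.h.p.
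\end{remark}

\section{Main results}\label{s:main}

Let $\Gamma_1<\Gamma_2<\dots$ be the arrival times of a unit rate Poisson process, and let $J_h$ be the Bessel function of order $h$. Recall that $\sum_{h\in\Z}J_h(x)^2=1$. Define
\begin{equation}\label{eq:HV}
H=-\int_0^\infty\sum_{h\in\Z}J_h(x)^2\log J_h(x)^2\,\frac{\al\,dx}{x^{1+\al}},\qquad
V=\frac12\int_0^\infty\prod_{k\ge1}J_0\big(r\Gamma_k^{-1/\al}\big)\,r\,dr .
\end{equation}
By Lemmas \ref{l:dens} and \ref{l:ent}, $0\le V<\infty$ a.s.\ and $0<H<\infty$. Finally, put
$$
\tau_n=a(n)/a(n/\log m).
$$
If $\P(|Z|>x)\sim c_Zx^{-\al}$, for instance if $Z$ is stable, then $\tau_n\sim(\log m)^{1/\al}$.

\begin{theorem}\label{T:gph}
Assume {\rm (Z1), (Z2), (F1), (F2), (M1)} and $\tau_n\sqrt m\,(m/n)^\beta\to0$. Then
$$
\tau_n\sqrt m\,(\hat d-d)\Rightarrow H^{1/\al}\sqrt V\,N,
$$
where $N$ is standard normal and independent of $V$. If $\al\ge1$, then $V>0$ a.s. If $\al<1$, then $\P(V=0)=\sin(\pi\al)/(\pi\al)<1$.
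\end{theorem}

\begin{remark}
Let $\theta_k$ be iid uniform angles. Given $(\Gamma_k)$, the value $V$ is the density at zero of $|\sum_k\Gamma_k^{-1/\al}e^{i\theta_k}|^2$. This conditional law is the limit of the empirical distribution of the rescaled periodogram of the noise, cf.\ \cite{FL,Kni}. Thus the limiting variance comes entirely from the singularity of the logarithm.
\end{remark}

\begin{remark}
Here is an informal explanation of the rate. Given the sizes $x_k$ of the rescaled innovations, their Fourier transform at $\la_j$ is about $w_j=\sum_kx_ke^{ijU_k}$, with uniform $U_k$. So $\sum_j\nu_j\log|w_j|^2$ is an ergodic sum over a random rotation of a torus. The logarithm is a superposition of plane waves. As a function on the torus, a wave with wave vector $t$ has most of its energy on about $\exp(H|t|^\al)$ harmonics. If this number is much smaller than $m$, typically none of them is resonant, and the wave contributes $o(\sqrt m)$. If it is much larger, the wave contributes as if the $w_j$ were independent. Hence only $|t|>(H^{-1}\log m)^{1/\al}$ matters.

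The analysis of such sums through resonant harmonics is classical, see \cite{Kes,DF}. The same rotation appears in the study of heavy-tailed Toeplitz matrices \cite{BS}. The count of harmonics is Shannon's typical set argument.
\end{remark}

For $1<\al<2$, let $\operatorname{Si}(x)=\int_0^xy^{-1}\sin y\,dy$ and
$$
K_\al=\frac1{2\pi}\int_0^\infty\Big(\frac{\operatorname{Si}(x)-\sin x}x\Big)^\al dx .
$$
Let $Y$ be the $\al$-stable variable with mean zero whose L\'evy measure $\Pi$ is given by
\begin{equation}\label{eq:Pi}
\Pi(x,\infty)=(p_+^2+p_-^2)K_\al x^{-\al},\qquad \Pi(-\infty,-x)=2p_+p_-K_\al x^{-\al},\qquad x>0 .
\end{equation}

\begin{theorem}\label{T:lw}
Assume {\rm (Z1), (Z2), (F1), (F2), (M1)}.
\begin{enumerate}[(i)]
\item For every $p>\max\{1,\al\}$ we have $\tilde d-d=O_P\big(m^{-1/p}+(m/n)^\beta\big)$.
\item If $1<\al<2$, {\rm (Z3)} holds and $(m/\log m)^{1/\al}(m/n)^\beta\to0$, then
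$$
\Big(\frac m{\log m}\Big)^{1/\al}(\tilde d-d)\Rightarrow\frac{Y}{\sum_k\Gamma_k^{-2/\al}},
$$
where $Y$ is independent of $(\Gamma_k)$.
\end{enumerate}
\end{theorem}

Since $\tau_n\to\infty$ and $\tau_n=m^{o(1)}$, the two theorems have the following consequence.

\begin{corollary}
Under the assumptions of Theorem \ref{T:gph}, every confidence interval $\hat d\pm Cm^{-1/2}$ or $\tilde d\pm Cm^{-1/2}$ has coverage tending to one. If $\al\ge1$, then $(\tilde d-d)/(\hat d-d)\to0$ in probability.
\end{corollary}

In the Gaussian case, by contrast, the two asymptotic variances differ only by the factor $\pi^2/6$.

\section{Example: fractional ARIMA processes}\label{s:ex}

Let $\sum_k\psi_kz^k=(1-z)^{-d}P_1(z)/P_2(z)$, where $P_1,P_2$ are real polynomials, $P_1(1)\ne0$, and $P_2$ has no zeros in the closed unit disc; see \cite{KT95}. Let $-1/\al<d<1-1/\al$. Then $\psi_k=O(k^{d-1})$ and $\psi_k-\psi_{k-1}=O(k^{d-2})$, and (F1) holds with $\beta=2$. Summing by parts over $k\ge1/\la$ and bounding the other terms by their moduli, we get
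$$
\la^d|T_u(\la)|\le
\begin{cases}C(u\la)^{d-1},&u\la\ge1,\\ C(u\la)^{\min\{d,0\}}\log\big(e/(u\la)\big),&0<u\la<1.\end{cases}
$$
This gives (F2), because $p(1-d)>1$ and $pd>-1$ for $p$ near $\al$. For ARMA processes ($d=0$) the coefficients decay exponentially, so (F1) and (F2) hold for every $\al$.

Take $m=\lfloor n^\gamma\rfloor$. Theorem \ref{T:gph} applies if $\gamma<4/5$, so $\hat d$ attains every rate $n^\rho$ with $\rho<2/5$. Under (Z3) with $\al>1$, Theorem \ref{T:lw}(ii) applies if $\gamma<2\al/(1+2\al)$, so $\tilde d$ attains every $\rho<2/(1+2\al)$.

\section{Summary and open problems}\label{s:sum}

We have found the limit law of the log-periodogram estimator for all $\al\in(0,2)$. For the local Whittle estimator we have found it under (Z3) for $1<\al<2$, which is the range where stationary fractional ARIMA processes with $d>0$ exist. In that range, heavy tails improve the first estimator by a logarithmic factor and the second by a power of $m$.

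Two cases are not settled. For $\al\le1$ we give only an upper bound on the error of $\tilde d$. For $\al<1$ the limit in Theorem \ref{T:gph} has an atom at zero. It corresponds to samples in which one innovation outweighs all the others together, and we do not determine the finer behaviour of $\hat d$ on them. It would also be useful to construct asymptotically exact confidence intervals when $\al$ is unknown.

\section*{Appendix A: Proofs}

Put $L=\log m$ and $\xi_s=Z_s/a_n$. By (M1), both $m$ and $n/m$ eventually exceed every power of $L$. All inequalities are meant for large $n$. Define $w_j$ and $r_j$ by
\begin{equation}\label{eq:dft}
w_j=\sum_{s=1}^n\xi_se^{is\la_j},\qquad
w_j+r_j=\frac{\sum_{t=1}^nX_te^{it\la_j}}{a_n\Psi(\la_j)}=\sum_{s\le n}\xi_se^{is\la_j}\frac{T_{1-s}(\la_j)-T_{n+1-s}(\la_j)}{\Psi(\la_j)} .
\end{equation}

\subsection*{Log-periodogram estimator}

Identify $\mathbb C$ with $\R^2$, with inner product $\ip tz$, and let $\varrho(dt)=\pi^{-1}|t|^{-2}dt$ on $\R^2$. This measure is invariant under dilations. Put
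$$
b=a(n)/a(nH/L)\sim H^{-1/\al}\tau_n,\qquad M=\lceil bL^4\rceil .
$$
Then $b\to\infty$, $b\le L^{2/\al}$ by Potter's bounds, and
\begin{equation}\label{eq:b}
n\P(b|\xi_1|>x)\sim x^{-\al}L/H,\quad x>0 .
\end{equation}
Call $j,j'\in\{1,\dots,m\}$ \emph{related} if $j/j'$ is a ratio of two integers from $\{1,\dots,M\}$. Each $j$ is related to at most $M^2$ indices.

\begin{proof}[Proof of Theorem \ref{T:gph}]
The assertions on $\P(V=0)$ are contained in Lemma \ref{l:dens}. By (F1) and \eqref{eq:nu},
$$
\hat d-d=-\frac{\sum_j\nu_j\log|w_j+r_j|^2}{2\sum_j\nu_j^2}+O\big((m/n)^\beta\big).
$$
So we have to prove that
\begin{equation}\label{eq:goal}
\frac b{\sqrt m}\sum_j\nu_j\log|w_j+r_j|^2\Rightarrow2\sqrt V\,N .
\end{equation}

\step{Step 1. Removing the filter.} Let $\delta_n=\max\{1/m,1/a_n\}$, so that $m\delta_n^2\to0$. By Lemmas \ref{l:mom} and \ref{l:small}, w.h.p.\ all $|w_j|$ and $|w_j+r_j|$ lie in $[\delta_n,m^C]$. Lemma \ref{l:small}(i) also gives
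\begin{equation}\label{eq:neg}
\E|w_j|^{-q}\ind{|w_j|\ge\delta_n}\le C_q,\quad 0<q<2 .
\end{equation}
Choose $\gamma$ with $\al/2<\gamma<2\al/(2+\al)$. Then $\gamma<1$, and on the above event
$$
\big|\log|w_j+r_j|-\log|w_j|\big|\le CL\,(|r_j|/|w_j|)^\gamma .
$$
There are $p<\al$ and $q<2$ with $\gamma/p+\gamma/q=1$. H\"older's inequality, \eqref{eq:neg} and Lemma \ref{l:mom}(i) yield
$$
\E(|r_j|/|w_j|)^\gamma\ind{|w_j|\ge\delta_n}\le C\big(a(n/j)/a_n\big)^\gamma\le Cj^{-1/2-c},
$$
since $\gamma/\al>1/2$. Thus deleting the $r_j$ changes the sum in \eqref{eq:goal} by $O_P(L^2m^{1/2-c})=o_P(\sqrt m/b)$.

\step{Step 2. Plane waves.} Frullani's integral gives $\log|z|^2=-2\int_0^\infty(J_0(r|z|)-J_0(r))\,dr/r$. Since $\sum_j\nu_j=0$, we get $\sum_j\nu_j\log|w_j|^2=S(0,\infty)$, where
$$
S(u,v)=-\int_{u<|t|\le v}\sum_j\nu_je^{i\ip t{w_j}}\,\varrho(dt)
$$
and the integral is improper at infinity. The integrand is at most $|t|\sum_j|\nu_jw_j|$ in modulus, so $S(0,1/m)=O_P(1)$ by Lemma \ref{l:mom}(ii). Further, $|\int_x^\infty J_0(r)\,dr/r|\le Cx^{-3/2}$ for all $x>0$. Together with \eqref{eq:neg}, this gives $S(\sqrt m,\infty)=O_P(m^{1/4})$.

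Fix a large $R>2$ and expand $\E S(Rb,\sqrt m)^2$ as a sum over $j,j'$. By Young's convolution inequality and Lemma \ref{l:small}(i), the term with $j=j'$ is at most
$$
C\nu_j^2\int_{|t|>Rb}|t|^{-4}dt\int_{|t|\le2\sqrt m}\big|\E e^{i\ip t{w_j}}\big|\,dt\le\frac{C\nu_j^2}{R^2b^2}.
$$
For $j\ne j'$, Lemma \ref{l:small}(iii) and \eqref{eq:b} bound the joint characteristic function by $e^{-cR^\al L}$. This is at most $m^{-2}$ if $R$ is large, so these terms add up to $O(L^2)$. Hence
\begin{equation}\label{eq:tail}
\limsup_n\frac{b^2}m\,\E S(Rb,\sqrt m)^2\le\frac C{R^2},
\end{equation}
with $C$ independent of $R$. It remains to study $S(1/m,Rb)$.

\step{Step 3. Conditioning on the sizes.} Take $D$ from Lemma \ref{l:cut}. Let $x_1,\dots,x_K$ be those of $\xi_1,\dots,\xi_n$ which exceed $L^{-D}$ in modulus. We order them by decreasing modulus and break ties at random. Since $\varrho(1/m<|t|\le Rb)\le CL$, Lemma \ref{l:cut} shows that deleting all other $\xi_s$ changes $S(1/m,Rb)$ by $o_P(\sqrt m/b)$.

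Given $(x_k)$, their positions form a uniform sample without replacement from $\{1,\dots,n\}$. Such a sample can be coupled with an iid one with failure probability at most $K^2/n$, and $K\le L^{2D}$ w.h.p.\ by Lemma \ref{l:sizes}. So we may replace $S$ by the same integral $S^*$ built from
$$
w_j^*=\sum_{k=1}^Kx_ke^{ijU_k}.
$$
Here the $U_k$ are iid uniform on $\{2\pi s/n:1\le s\le n\}$ and independent of $(x_k)$.

By Lemma \ref{l:sizes} and Skorokhod's representation, we may treat $(x_k)$ as deterministic, with the following properties:
\begin{enumerate}[{(C}1)]
\item $K\le L^{2D}$ and $|x_1|\le L$;
\item $(|x_1|,\dots,|x_K|,0,\dots)\to(\gamma_k)$ in $\ell^2$, where $(\gamma_k)$ is a realization of $(\Gamma_k^{-1/\al})$;
\item $\frac HL\sum_k\varphi(b|x_k|)\to\int_0^\infty\varphi(x)\al x^{-\al-1}dx$ for every continuous $\varphi$ on $(0,\infty)$ such that $|\varphi|\le C\omega$, where $\omega(x)=\min\{x^{\al/2},x^{1+\al/2}\}$.
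\end{enumerate}
Now $V$ is a number. In Steps 4--6 only $U=(U_k)$ is random.

Fix $\eps\in(0,1/2)$ and an integer $Q$ with $(1-1/Q)(1+\eps)^\al>1$. For $t=|t|e^{i\phi}$ with $|t|\le Rb$, define
$$
e_t(\theta)=\prod_{k=1}^K\ \sum_{|h|\le M}i^hJ_h(|t|x_k)e^{ih(\theta_k-\phi)},\qquad \Phi(t)=\prod_{k=1}^KJ_0(|t|x_k).
$$
We have $|J_h(x)|\le2^{-|h|}$ for $|h|\ge e|x|$. So, by (C1) and the Jacobi--Anger expansion, $e_t(\theta)$ differs from $\exp(i\ip t{\sum_kx_ke^{i\theta_k}})$ by $O(e^{-L^2})$, uniformly in $t$ and $\theta$. This is smaller than any power of $1/m$, and we pass between the two without comment. The function $\Phi$ is the characteristic function of $\sum_kx_ke^{i\theta_k}$ for iid uniform $\theta_k\in[0,2\pi]$. Let $f_n$ be the density of this sum.

A double prime means that only multiples $k$ of $Q$ are used, and a single prime that only the other $k$ are used. Thus $w_j^*=w_j'+w_j''$, $e_t=e_t'e_t''$ and $\Phi=\Phi'\Phi''$. Since the $|x_k|$ are ordered, (C3) holds for the primed and the doubly primed family, with the limit multiplied by $1-1/Q$ and by $1/Q$, respectively.

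By a \emph{polynomial} we mean a function $g(\theta)=\sum\hat g(h)e^{ih\cdot\theta}$, the sum being over $h\in\Z^K$ with $\|h\|_\infty\le M$. We write $\|g\|_2^2=\sum|\hat g(h)|^2$. For fixed $q$ we have $qMm<n$. Therefore, for polynomials $g_l$ and $1\le j_l\le m$,
\begin{equation}\label{eq:orth}
\E\prod_{l=1}^qg_l(j_lU)=\sum_{j_1h_1+\dots+j_qh_q=0}\ \prod_{l=1}^q\hat g_l(h_l),
\end{equation}
exactly as if $U$ were uniform on the torus.

For $\mathbf j\in\Z^q$, let $\Lambda(\mathbf j)\subset\R^q$ be the span of those $y\in\{-M,\dots,M\}^q$ which are orthogonal to $\mathbf j$. At most $(2M+1)^{q^2}\le L^C$ subspaces arise in this way. The expectation \eqref{eq:orth} depends on $\mathbf j=(j_1,\dots,j_q)$ only through $\Lambda(\mathbf j)$. So does the pattern of equalities among the $j_l$.

\step{Step 4. Below the threshold.} Let $|t|\le(1-\eps)b$, and take $\eta$ from Lemma \ref{l:ent}. Write $e_t=g_1+g_2$, where $g_1$ contains the harmonics with $|\hat e_t(h)|^2\ge m^{\eta-1}$. There are at most $m^{1-\eta}$ of them, so $\sum_h|\hat g_1(h)|\le m^{(1-\eta)/2}$.

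Summation by parts gives $|\sum_j\nu_je^{ijx}|\le CL\min\{m,1/|x|\}$ for $|x|\le\pi$. If $0<\|h\|_\infty\le M$, then $h\cdot U$ is uniform on a subgroup of the circle of order at least $n/M\ge m$. Hence $\E|\sum_j\nu_je^{ijh\cdot U}|\le CL^2$. For $h=0$ this sum vanishes. Thus
$$
\E\Big|\sum_j\nu_jg_1(jU)\Big|\le CL^2m^{(1-\eta)/2}.
$$
By Lemmas \ref{l:cov}(i) and \ref{l:ent}(i), $\E|\sum_j\nu_jg_2(jU)|^2\le CM^2m^{1-c}$. Integrating over $t$, we obtain
\begin{equation}\label{eq:low}
\E\big|S^*(1/m,(1-\eps)b)\big|\le m^{1/2-c}.
\end{equation}

\step{Step 5. Near the threshold.} Let $G_{u,v}(z)=-\int_{u<|t|\le v}e^{i\ip tz}\varrho(dt)$. Then
\begin{equation}\label{eq:G}
S^*(ub,vb)=\sum_j\nu_jG_{u,v}(bw_j^*),\qquad \int_{\R^2}G_{u,v}(z)^2dz=4\pi(u^{-2}-v^{-2}),
\end{equation}
the latter by Plancherel's theorem. Take $u=1-\eps$ and $v=1+\eps$. By \eqref{eq:orth}, the variables $G_{u,v}(bw_j^*)$ have a common mean, which cancels in the sum, and they are uncorrelated for unrelated indices. For related $j\ne j'$ the covariance is $O(m^{-c})$ by Lemma \ref{l:cov}(ii). Each variance is at most $b^{-2}\|f_n\|_\infty\int G_{u,v}^2$. By Lemma \ref{l:dens},
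\begin{equation}\label{eq:mid}
\limsup_n\frac{b^2}m\,\E S^*\big((1-\eps)b,(1+\eps)b\big)^2\le C\eps,
\end{equation}
with $C$ independent of $\eps$.

\step{Step 6. Above the threshold.} Let $A=\{t:(1+\eps)b<|t|\le Rb\}$ and $G=G_{1+\eps,R}$. Note that $\varrho(A)\le2\log R$. We shall show that
\begin{equation}\label{eq:high}
\frac b{\sqrt m}S^*\big((1+\eps)b,Rb\big)\Rightarrow\sigma N,\qquad \sigma^2=4V\big((1+\eps)^{-2}-R^{-2}\big).
\end{equation}
The primed positions are used to flatten the Fourier transform of the weights. The doubly primed positions then produce the normal law.

\step{Step 6a) Flattening.} Put $y_j(t)=\nu_je_t'(jU)$. Lemma \ref{l:flat} provides $\tilde y_j(t)=\overline{\tilde y_j(-t)}$, depending only on the primed positions, such that for $t\in A$
\begin{equation}\label{eq:flat}
\sup_x\Big|\sum_{j=1}^m\tilde y_j(t)e^{ijx}\Big|\le\sqrt m\,e^{2\sqrt L},\qquad \E\|y(t)-\tilde y(t)\|_2^2\le m\,e^{-\sqrt L}.
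\end{equation}
Define the real random variable $\tilde S=-\int_A\sum_j\tilde y_j(t)e_t''(jU)\,\varrho(dt)$. By Lemma \ref{l:cov}, $\E|\sum_jy_j(t)|^2\le CM^2m$ and $|\Phi''(t)|\le m^{-c}$. Another application of Lemma \ref{l:cov}(i), now given the primed positions, yields
$$
\E\Big|\sum_j\big(y_j(t)-\tilde y_j(t)\big)e_t''(jU)\Big|^2\le M^2me^{-\sqrt L}+Cm^{1-2c}\big(M^2+e^{4\sqrt L}\big)=o(m/b^2).
$$
So it suffices to prove \eqref{eq:high} for $\tilde S$. By Markov's inequality we may also assume that
\begin{equation}\label{eq:close}
\int_A\|y(t)-\tilde y(t)\|_2\,\varrho(dt)\le\sqrt m\,e^{-\sqrt L/4}.
\end{equation}

\step{Step 6b) Moments.} Let $\E''$ denote expectation given the primed positions. For fixed $q$,
$$
\E''\tilde S^q=(-1)^q\int_{A^q}\ \sum_{\mathbf j\in\{1,\dots,m\}^q}\mathcal K(\mathbf j)\prod_{l=1}^q\tilde y_{j_l}(t_l)\,\varrho(dt_1)\cdots\varrho(dt_q),\qquad
\mathcal K(\mathbf j)=\E\prod_{l=1}^qe''_{t_l}(j_lU).
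$$
We split the sum according to the pattern of equalities in $\mathbf j$.

Suppose first that some value occurs in $\mathbf j$ exactly once. Let $\Lambda$ be one of the subspaces from Step 3, with an integer basis $z_1,\dots,z_r$. The indicator of $\mathbf j\perp\Lambda$ is the average of $e^{i\mathbf j\cdot x}$ over $x=u_1z_1+\dots+u_rz_r$, $u\in[0,2\pi]^r$. Hence, by \eqref{eq:flat},
$$
\Big|\sum_{\mathbf j\perp\Lambda}\prod_l\tilde y_{j_l}(t_l)\Big|\le m^{q/2}e^{2q\sqrt L}.
$$
The set $\{\mathbf j\perp\Lambda\}$ is the disjoint union of the sets $\{\Lambda(\mathbf j)=\Lambda_1\}$ over $\Lambda_1\supseteq\Lambda$. By downward induction on the dimension, the same bound, multiplied by $L^C$, holds for the sum over $\{\Lambda(\mathbf j)=\Lambda\}$. On this set $\mathcal K$ is constant, and $|\mathcal K|\le m^{-c}$ by Lemma \ref{l:cov}(ii). So all patterns of the first kind contribute $O(m^{q/2-c/2})$.

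For the other patterns we use $|\mathcal K|\le2$. If all blocks of a pattern have at least two elements, then for any vectors $v^{(l)}$ the sum of $\prod_l|v^{(l)}_{j_l}|$ over the pattern is at most $\prod_l\|v^{(l)}\|_2$. If some block has three or more elements, one of these norms may be replaced by the maximum norm. We have $\|y(t)\|_2\le C\sqrt m$ and $\|y(t)\|_\infty\le CL$. By \eqref{eq:close}, patterns with such a block contribute $O(m^{q/2}e^{-\sqrt L/4})$. For the same reason, in the remaining patterns, which are pairings, we may replace $\tilde y$ by $y$ with an error of this order.

Consider a pairing and the $q/2$ values of its pairs. If these values satisfy no nontrivial linear relation with integer coefficients in $[-2M,2M]$, then $\mathcal K$ factorizes over the pairs by \eqref{eq:orth}. At most $L^Cm^{q/2-1}$ tuples satisfy such a relation, including those with a repeated value. Each of them contributes $O(L^q)$. Altogether,
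\begin{equation}\label{eq:mom}
\E''\tilde S^q=\E N^q\cdot v_n^{q/2}+O\big(m^{q/2}e^{-\sqrt L/4}\big),\qquad
v_n=\sum_j\nu_j^2\int_{\R^2}G\big(b(w_j'+z)\big)^2f_n''(z)\,dz .
\end{equation}

\step{Step 6c) Variance.} By Lemma \ref{l:dens}, the radial densities $f_n''$ are uniformly bounded and uniformly equicontinuous. Since $b\to\infty$, a change of variables gives
$$
\frac{b^2v_n}m=\int G^2\cdot\frac1m\sum_j\nu_j^2f_n''(w_j')+o(1).
$$
By Fourier inversion,
$$
\frac1m\sum_j\nu_j^2f_n''(w_j')=\frac1{4\pi^2}\int_{\R^2}\Phi''(t)\,\frac1m\sum_j\nu_j^2e^{i\ip t{w_j'}}\,dt .
$$
For fixed $t$, Lemma \ref{l:cov}(i) applied to $e_t'-\Phi'(t)$ shows that the inner average minus $\Phi'(t)$ tends to zero in mean square. By dominated convergence, the last display equals $f_n(0)+o_P(1)=V/\pi+o_P(1)$. In view of \eqref{eq:G}, $b^2v_n/m\to\sigma^2$ in probability.

Since $b^qe^{-\sqrt L/4}\to0$, \eqref{eq:mom} shows that all conditional moments of $b\tilde S/\sqrt m$ converge in probability to those of $\sigma N$. This proves \eqref{eq:high}.

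\step{Step 7. Conclusion.} Combine \eqref{eq:low}, \eqref{eq:mid} and \eqref{eq:high}, and let $\eps\to0$. Given the sizes, we obtain
$$
\frac b{\sqrt m}S^*(1/m,Rb)\Rightarrow2\sqrt{V(1-R^{-2})}\,N .
$$
Integrating the conditional characteristic functions gives the same limit unconditionally, with $N$ independent of $V$. By Step 3 it holds for $S(1/m,Rb)$ as well. Now let $R\to\infty$ and use \eqref{eq:tail} and Steps 1 and 2 to get \eqref{eq:goal}.
\end{proof}

\subsection*{Local Whittle estimator}

\begin{proof}[Proof of Theorem \ref{T:lw}]
We may assume that $p\le2$. Put
$$
F_j=\frac{\la_j^{2d}I_j}{c_\psi a_n^2}=|w_j+r_j|^2\big(1+O((m/n)^\beta)\big),\qquad A_n=\frac1m\sum_j\nu_jF_j,\qquad B_n=\frac1m\sum_j\nu_j^2F_j .
$$

\step{Step 1. Removing the filter.} Let $\eps>0$. By Lemma \ref{l:mom}(ii), $\max_j|w_j|=O_P(m^\eps)$. By Lemma \ref{l:mom}(i) and Potter's bounds, $(\sum_j|r_j|^q)^{1/q}=O_P(m^\eps)$ if $q<\al$ is close to $\al$. This bounds $(\sum_j|r_j|^2)^{1/2}$, and for $\al\le1$ it also bounds $\sum_j|r_j|$. For $\al>1$ we have $\E\sum_j|r_j|\le Cm^{1-1/\al+\eps}$. Hence
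\begin{equation}\label{eq:leak}
\frac1m\sum_j(1+\nu_j^2)\big(|w_jr_j|+|r_j|^2\big)=O_P(m^{-1/p}).
\end{equation}
In case (ii) we have $a(n/j)/a_n\le Cj^{-1/\al}$, so $(m^{-1}\sum_j|r_j|^q)^{1/q}=O_P(m^{-1/\al})$ for $1<q<\al$. By H\"older's inequality and Lemma \ref{l:mom}(ii), the bound \eqref{eq:leak} then improves to $O_P(m^{-1/\al})$.

Thus we may replace $F_j$ by $|w_j|^2$ in $A_n$ and $B_n$. The error is $O_P(m^{-1/p}+(m/n)^\beta)$, and in case (ii) it is $o_P((L/m)^{1/\al})$.

\step{Step 2. Denominator and proof of (i).} Fix $T$, and let $\bar\xi_s$ be the centred truncated variables from the proof of Lemma \ref{l:mom}(ii). Outside an event of probability at most $CT^{-\al/2}$,
$$
|w_j|^2=\sum_s\bar\xi_s^2+2\sum_{s<u}\bar\xi_s\bar\xi_u\cos((s-u)\la_j).
$$
By Parseval's identity, the contribution of the cross terms to $m^{-1}\sum_j\nu_j^2|w_j|^2$ has variance at most $C_Tm^{-2}\sum_j\nu_j^4\to0$. The centring constant is $O(1/n)$ by \eqref{eq:kar}. Since $T$ is arbitrary,
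\begin{equation}\label{eq:B}
B_n=\sum_s\xi_s^2+o_P(1)\Rightarrow\sum_k\Gamma_k^{-2/\al},
\end{equation}
where the convergence is that of \cite{LWZ}.

Let $k_n(u)=-m^{-1}\sum_j\nu_j\cos(u\la_j)$. The diagonal terms cancel in the numerator:
\begin{equation}\label{eq:num}
-\frac1{2m}\sum_j\nu_j|w_j|^2=\sum_{s<u}\xi_s\xi_uk_n(s-u).
\end{equation}
On the above event this also holds with $\bar\xi$ in place of $\xi$. For martingale differences and $1\le p\le2$ one has $\E|\sum D_l|^p\le C\sum\E|D_l|^p$ \cite{vBE}. Applying this twice and using Lemma \ref{l:ker}, we get
$$
\E\Big|\sum_{s<u}\bar\xi_s\bar\xi_uk_n(s-u)\Big|^p\le C(\E|\bar\xi_1|^p)^2\,n\sum_{u\bmod n}|k_n(u)|^p\le\frac{C_T}m .
$$
So $A_n=O_P(m^{-1/p}+(m/n)^\beta)=o_P(L^{-2})$.

The difference $\tilde d-d$ is the zero of the increasing function $x\mapsto m^{-1}\sum_j\nu_je^{2x\nu_j}F_j$. This function equals $A_n$ at $0$, and its derivative is $2B_n(1+o(1))$ uniformly in $|x|\le L^{-2}$. Therefore
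\begin{equation}\label{eq:lin}
\tilde d-d=-\frac{A_n}{2B_n}(1+o_P(1)),
\end{equation}
which proves (i).

\step{Step 3. Large terms of the numerator.} Assume the conditions of (ii). We follow the point process approach of \cite{DR}. Put
$$
\eps_n=(L/m)^{1/\al},\qquad \hat\xi_s=\xi_s\ind{|\xi_s|\le\sqrt L},\qquad h_{su}=\hat\xi_s\hat\xi_uk_n(s-u)/\eps_n .
$$
W.h.p.\ \eqref{eq:num} equals $\eps_n\sum_{s<u}h_{su}$. By (Z3), $n\P(|\xi_1|>x)\le Cx^{-\al}$ for all $x>0$. Hence
\begin{equation}\label{eq:xi}
n\E|\hat\xi_1|^{2\al}\le CL,\qquad n\E|\xi_1|^\al\ind{x<|\xi_1|\le x'}\le C\big(1+\log(x'/x)\big),\quad 0<x<x'.
\end{equation}
By Lemma \ref{l:ker}, we also have
\begin{equation}\label{eq:cond}
\sum_{u\ne s}\P(|h_{su}|>x\mid\xi_s)\le\frac{C|\hat\xi_s|^\al}{x^\al L}.
\end{equation}
The event $|h_{su}|>x$ forces $|\xi_s|>cx\eps_n/\sqrt L$. So the same argument and \eqref{eq:xi} give
\begin{equation}\label{eq:dom}
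\P(|h_{su}|>x)\le\frac{Cm}{n^2}|k_n(s-u)|^\al x^{-\al}\big(1+\log_+(1/x)\big),\quad x>0 .
\end{equation}

Let $y=x\eps_n$, with $x$ in a compact subset of $(0,\infty)$. Then $ya_n\to\infty$ and $\al\log(1/y)\sim L$. By (Z3), uniformly in $z\in[y,1]$,
$$
n\P(\pm z\hat\xi_2>y)=(p_\pm+o(1))(z/y)^\al,\qquad n\E|\xi_1|^\al\ind{y<\pm\xi_1\le1}=(p_\pm+o(1))L .
$$
By \eqref{eq:xi}, the values $|\xi_1|\notin(y,1]$ contribute $O(y^{-\al}\log L)=o(m)$ to $n^2\P(|\hat\xi_1\hat\xi_2|>y)$. Thus
$$
\frac{n^2}m\P(\hat\xi_1\hat\xi_2>x\eps_n)\to(p_+^2+p_-^2)x^{-\al},\qquad \frac{n^2}m\P(\hat\xi_1\hat\xi_2<-x\eps_n)\to2p_+p_-x^{-\al}.
$$
Now Lemma \ref{l:ker}, \eqref{eq:dom} and dominated convergence show that
$$
\sum_{s<u}\P(h_{su}>x)=\frac n2\sum_{u\bmod n}\P\big(\hat\xi_1\hat\xi_2k_n(u)>x\eps_n\big)\to\Pi(x,\infty),
$$
and likewise for the negative tail.

Consider the events $\{|\xi_s|\in E_1\}$ and $\{h_{su}\in E_2\}$, where $E_1,E_2$ are finite unions of intervals bounded away from zero. Call two of them neighbours if they share an index. Each event is independent of the family of its non-neighbours. By \cite[Theorem 1]{AGG}, the probability that none occurs differs from $\exp(-\text{expected number})$ by at most $\beta_1+\beta_2$. Here $\beta_1$ is the sum of the products of the probabilities of neighbours, and $\beta_2$ is the sum of the joint probabilities of distinct neighbours.

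The events involving a given index have total probability $O(1/n)$, so $\beta_1=O(1/n)$. By \eqref{eq:cond} and \eqref{eq:xi}, $\beta_2=O(L^{-1}\log L)$. Convergence of expected counts and void probabilities on such sets implies convergence to a simple point process \cite[Proposition 3.22]{Res}. So $\sum_s\delta_{|\xi_s|}$ and $\sum_{s<u}\delta_{h_{su}}$ converge jointly, away from zero, to independent Poisson processes. Their intensities are $\al x^{-\al-1}dx$ and $\Pi$.

\step{Step 4. Small terms of the numerator.} For $\delta\in(0,1)$ let $h_{su}^\delta=h_{su}\ind{|h_{su}|\le\delta}$. Only terms sharing an index are correlated, whence
$$
\operatorname{Var}\sum_{s<u}h_{su}^\delta\le\sum_{s<u}\E(h_{su}^\delta)^2+\sum_s\E\Big(\sum_{u\ne s}\E[h_{su}^\delta\mid\xi_s]\Big)^2 .
$$
The first sum is at most $C\delta^{2-\al}(1+\log(1/\delta))$ by \eqref{eq:dom}. Since $\sum_{u\ne s}k_n(s-u)=0$, we have $\sum_{u\ne s}\E[h_{su}\mid\xi_s]=0$. So in the second sum we may replace $h_{su}^\delta$ by $h_{su}-h_{su}^\delta$. By \eqref{eq:cond} and \eqref{eq:xi}, this sum is at most $C\delta^{2-2\al}/L$.

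Moreover, $\E\sum_{s<u}h_{su}=0$, and $\E\sum_{s<u}(h_{su}-h^\delta_{su})\to\int_{|x|>\delta}x\,\Pi(dx)$ by \eqref{eq:dom}, as $\al>1$. Finally, $\limsup_nn\E\xi_1^2\ind{|\xi_1|\le\delta}\le C\delta^{2-\al}$. Letting $n\to\infty$ and then $\delta\to0$, we conclude from Step 3 that
$$
\Big(\sum_{s<u}h_{su},\ \sum_s\xi_s^2\Big)\Rightarrow\Big(Y,\ \sum_k\Gamma_k^{-2/\al}\Big)
$$
with independent components. Part (ii) follows from Step 1 and \eqref{eq:B}--\eqref{eq:lin}.
\end{proof}

\section*{Appendix B: Auxiliary statements}

We use two standard consequences of (Z1) and (Z2), see \cite{BGT}. By Karamata's theorem,
\begin{equation}\label{eq:kar}
\E Z^2\ind{|Z|\le v}\le Cv^2\P(|Z|>v),\qquad \big|\E Z\ind{|Z|\le v}\big|\le Cv\,\P(|Z|>v),\qquad v>0 .
\end{equation}
By Potter's bounds, for every $\eps\in(0,\al)$ and all large $x$,
\begin{equation}\label{eq:pot}
x\,\P\big(|Z|>z\,a(x)\big)\le C_\eps\max\{z^{-\al-\eps},z^{-\al+\eps}\},\qquad z>0 .
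\end{equation}

\begin{lemma}\label{l:mom}
\begin{enumerate}[(i)]
\item If $0<q<\al$ and $j\le m$, then $\E|w_j|^q\le C$ and $\E|r_j|^q\le C(a(n/j)/a_n)^q$.
\item For all $p,q\ge0$ we have $m^{-1}\sum_j|\nu_j|^p|w_j|^q=O_P(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For complex $u_s$, truncation at level $y$, Chebyshev's inequality and \eqref{eq:kar} give $\P(|\sum u_sZ_s|>y)\le C\sum\P(|u_sZ|>y)$. By \eqref{eq:dft} and (F2), $a_nr_j=\sum u_sZ_s$ with $\sum|u_s|^{\al\pm\eps}\le Cn/j$ for small $\eps$. So \eqref{eq:pot} yields $\P(a_n|r_j|>y\,a(n/j))\le Cy^{-\al+\eps}$ for $y\ge1$. The argument for $w_j$ is the same.

(ii) For $T\ge1$ we have $\P(\max_{s}|\xi_s|>T)\le CT^{-\al/2}$, the maximum being over $1\le s\le n$. Put $\bar\xi_s=\xi_s\ind{|\xi_s|\le T}-\E\xi_s\ind{|\xi_s|\le T}$. Outside this event $w_j=\sum_s\bar\xi_se^{is\la_j}$, because $\sum_se^{is\la_j}=0$. By \eqref{eq:pot}, $n\E|\bar\xi_1|^r\le C_{T,r}$ for $r>\max\{1,\al\}$. By Rosenthal's inequality, each moment of $\sum_s\bar\xi_se^{is\la_j}$ is bounded in $j$ and $n$. Now use \eqref{eq:nu}.
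\end{proof}

\begin{lemma}\label{l:small}
\begin{enumerate}[(i)]
\item There is $j_0$ such that, for $W=w_j$ with $1\le j\le m$ and for $W=w_j+r_j$ with $j_0\le j\le m$,
$$
\int_{|t|\le ca_n}\big|\E e^{i\ip tW}\big|\,dt\le C,\qquad \P(|W|\le y)\le Cy^2\quad\text{for }y\ge1/a_n .
$$
\item If $j$ is fixed and $y_n\to0$, then $\P(|w_j+r_j|\le y_n)\to0$.
\item If $j\ne j'$ and $T=\max\{|t|,|t'|\}\le\sqrt m$, then $\big|\E e^{i\ip t{w_j}+i\ip{t'}{w_{j'}}}\big|\le\exp\big(-cn\P(|Z|>a_n/T)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $|u|$,
$$
1-|\E e^{iuZ}|^2=\E\big(1-\cos u(Z_1-Z_2)\big)\ge c\,\P(2<|uZ|\le3)\,\P(|uZ|\le1)\ge c\,\P(|uZ|>1).
$$
Consequently, if $T\le ca_n$ and at least $n/16$ of the real numbers $u_s$ satisfy $T/4\le|u_s|\le2T$, then
\begin{equation}\label{eq:cf}
\big|\E e^{i\sum u_s\xi_s}\big|\le\exp\big(-cn\P(|Z|>a_n/T)\big).
\end{equation}

In (iii), the numbers $u_s=\ip t{e^{is\la_j}}+\ip{t'}{e^{is\la_{j'}}}$ are bounded by $2T$ and have mean square at least $T^2/2$. So $n/16$ of them are at least $T/2$ in modulus. Since $\sqrt m=o(a_n)$, \eqref{eq:cf} applies.

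Similarly, in (i), at least $n/3$ of the numbers $|\ip t{e^{is\la_j}}|$ are at least $|t|/2$. By (F2), if $j\ge j_0$, then at most $n/8$ coefficients of $r_j$ exceed $1/4$ in modulus. So \eqref{eq:cf} applies with $T=|t|$ to both choices of $W$. By Potter's bounds, its right-hand side is at most $\exp(-c|t|^{\al/2})$ for $1\le|t|\le ca_n$. This proves the first bound. The second follows from Esseen's inequality $\P(|W|\le y)\le Cy^2\int_{|t|\le1/y}|\E e^{i\ip tW}|\,dt$, see \cite{Ess}.

For (ii), note that by (F2) at most $Cn$ indices $u\ge1$ satisfy $|T_u|>|\Psi|/2$ at $\la_j$. Fix an integer $\ell\ge2C$. At least $n/2$ residue classes modulo $n$ contain some $u\in[1,\ell n]$ with $|T_u|\le|\Psi|/2$. Since $T_u=\Psi$ for $u\le0$, telescoping along such a class gives a coefficient of modulus at least $1/(2\ell)$ in the last sum of \eqref{eq:dft}. So the real or the imaginary part of $w_j+r_j$ has $n/4$ coefficients of modulus at least $1/(4\ell)$.

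Write $\mathcal Q(W,y)=\sup_x\P(x\le W\le x+y)$. The Kolmogorov--Rogozin inequality \cite{Ess} states that $\mathcal Q(\sum W_s,y)\le C(\sum(1-\mathcal Q(W_s,y)))^{-1/2}$ for independent $W_s$. For fixed $y$ we have $1-\mathcal Q(\xi_1,y)\ge\P(|\xi_1|>2y)\sim(2y)^{-\al}/n$. Hence $\limsup_n\P(|w_j+r_j|\le y)\le Cy^{\al/2}$, which gives (ii).
\end{proof}

\begin{lemma}\label{l:cut}
There is $D=D(\al)>2/\al$ with the following property. Let $\bar w_j$ and $\check w_j$ be obtained from $w_j$ by keeping only the terms with $|\xi_s|\le L$ and with $L^{-D}<|\xi_s|\le L$, respectively. Then w.h.p.\ $\max_s|\xi_s|\le L$, and for fixed $R$, uniformly in $|t|\le Rb$,
$$
\E\Big|\sum_j\nu_j\Delta_j\Big|^2\le\frac m{b^2L^4},\qquad\text{where }\Delta_j=e^{i\ip t{\bar w_j}}-e^{i\ip t{\check w_j}} .
$$
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:pot}. The difference $\bar w_j-\check w_j$ has mean zero, because $\sum_se^{is\la_j}=0$. By \eqref{eq:kar} and \eqref{eq:pot},
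$$
\E|\Delta_j|^2\le|t|^2n\E\xi_1^2\ind{|\xi_1|\le L^{-D}}\le\kappa_n:=Cb^2L^{-D(1-\al/2)} .
$$
Write $t=|t|e^{i\phi}$. The expectation $\E\Delta_j\overline{\Delta_{j'}}$ is a signed sum of four products $\prod_{s=1}^n\chi(s\la_j,s\la_{j'})$, where
$$
\chi(\theta,\theta')=\E e^{i\zeta},\qquad \zeta=|t|\big(\xi^{(1)}\cos(\theta-\phi)-\xi^{(2)}\cos(\theta'-\phi)\big),
$$
and each $\xi^{(l)}$ is one of the two truncations of $\xi_1$.

Let $\theta,\theta'$ be complex, with imaginary parts at most $1/(RbL)$ in modulus. Then $|\operatorname{Im}\zeta|\le4$, so $n|\chi-1|\le n|\E\zeta|+Cn\E|\zeta|^2\le L^C$ by \eqref{eq:kar} and \eqref{eq:pot}. Thus $n\log\chi$ is analytic and bounded by $L^C$ in this region. Its Fourier coefficient of order $(h,h')$ is therefore at most $L^C\exp(-(|h|+|h'|)/(RbL))$ in modulus.

The sum $\sum_s\log\chi(s\la_j,s\la_{j'})$ equals the sum of these coefficients over $hj+h'j'\equiv0\pmod n$. If $j,j'$ are unrelated, the only solution with $|h|,|h'|\le M$ is zero, because $2Mm<n$. The other solutions contribute $O(L^Ce^{-L^3/R})$. As the four products have modulus at most one, it follows that $\E\Delta_j\overline{\Delta_{j'}}=\kappa+O(m^{-3})$ for all unrelated pairs, with one and the same $\kappa$. By the Cauchy--Schwarz inequality, $|\kappa|\le2\kappa_n$. Since $\sum_j\nu_j=0$,
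$$
\E\Big|\sum_j\nu_j\Delta_j\Big|^2=\sum_{j,j'}\nu_j\nu_{j'}\big(\E\Delta_j\overline{\Delta_{j'}}-\kappa\big)\le CL^2\big(mM^2\kappa_n+m^{-1}\big).
$$
Both $b$ and $M$ are bounded by powers of $L$ which depend only on $\al$. So a large $D$ gives the claim.
\end{proof}

\begin{lemma}\label{l:sizes}
For the random sizes $(x_k)$ of Step 3, {\rm (C1)} holds w.h.p., and the convergence in {\rm (C2)} holds in distribution. The finite measures $\frac HL\sum_k\omega(b|x_k|)\delta_{b|x_k|}$ on $(0,\infty)$ converge weakly in probability to $\omega(x)\al x^{-\al-1}dx$, which is {\rm (C3)}.
\end{lemma}
\begin{proof}
By \eqref{eq:pot}, $\E K\le CL^{D(1+\al/2)}=o(L^{2D})$, which gives (C1). For each $k$, the $k$ largest of the $|\xi_s|$ converge in distribution to $\Gamma_1^{-1/\al},\dots,\Gamma_k^{-1/\al}$ \cite{LWZ}. This extends to $\ell^2$ because $\limsup_nn\E\xi_1^2\ind{|\xi_1|\le\delta}\le C\delta^{2-\al}$.

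Note that $bL^{-D}\to0$. If $\varphi$ has compact support in $(0,\infty)$, then the mean of $\frac HL\sum_k\varphi(b|x_k|)$ has the required limit by \eqref{eq:b}, and the variance is $O(1/L)$. By \eqref{eq:pot} with $x=nH/L$, the expected mass of the weighted measure outside $[\delta,1/\delta]$ tends to zero as $\delta\to0$, uniformly in $n$.
\end{proof}

In the next four lemmas the sizes are deterministic and satisfy (C1)--(C3).

\begin{lemma}\label{l:dens}
The functions $|\Phi|$ and $|\Phi''|$ are bounded by $C(1+|t|)^{-5/2}$. The densities $f_n$ and $f_n''$ are uniformly bounded and uniformly equicontinuous, and $f_n(0)\to V/\pi$. Moreover, as a function of $(\Gamma_k)$, the variable $V$ vanishes with probability $0$ if $\al\ge1$, and with probability $\sin(\pi\al)/(\pi\al)$ if $\al<1$.
\end{lemma}
\begin{proof}
Apply $|J_0(x)|\le\min\{1,|x|^{-1/2}\}$ to the first five factors. By (C2), $\Phi(t)\to\prod_kJ_0(|t|\gamma_k)$. Fourier inversion gives the claims on the densities. It also shows that $V=\pi f(0)$, where $f$ is the continuous density of $\sum_k\gamma_ke^{i\theta_k}$.

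If $\gamma_1>\sum_{k\ge2}\gamma_k$, then $f(0)=0$. Let $\gamma_1<\sum_{k\ge2}\gamma_k\le\infty$. For large $\ell$, the support of $W=\sum_{k\le\ell}\gamma_ke^{i\theta_k}$ is a disc centred at zero of radius at least $\gamma_1$. The remainder of the series lies inside this disc with positive probability, and it has a continuous density $f^{(\ell)}$. So $f(0)=\E f^{(\ell)}(-W)>0$.

For $\al\ge1$ the sum $\Sigma=\sum_k\Gamma_k^{-1/\al}$ is infinite a.s. For $\al<1$ it has Laplace transform $\exp(-\Gamma(1-\al)u^\al)$. By Mecke's formula, the probability that some term exceeds the sum of the others is
$$
\int_0^\infty\P(\Sigma<x)\al x^{-\al-1}dx=\E\Sigma^{-\al}=\frac1{\Gamma(1-\al)\Gamma(1+\al)}=\frac{\sin\pi\al}{\pi\al}.
$$
The same formula shows that equality has probability zero.
\end{proof}

\begin{lemma}\label{l:cov}
\begin{enumerate}[(i)]
\item For every polynomial $g$ and every $v\in\mathbb C^m$,
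$$
\E\Big|\sum_jv_jg(jU)\Big|^2\le M^2\|v\|_2^2\|g\|_2^2+|\hat g(0)|^2\Big|\sum_jv_j\Big|^2 .
$$
\item Fix $q$. Let $b/2\le|t_l|\le Rb$ for $l\le q$, and let some value occur exactly once among $j_1,\dots,j_q\in\{1,\dots,m\}$. Then $|\E\prod_le_{t_l}(j_lU)|\le m^{-c}$, and the same holds for $e''$. In particular, $|\Phi(t_1)|$ and $|\Phi''(t_1)|$ are at most $m^{-c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:orth}, the variables $g(jU)$ have mean $\hat g(0)$ and variance at most $\|g\|_2^2$. They are uncorrelated for unrelated indices. For related ones use $2|v_jv_{j'}|\le|v_j|^2+|v_{j'}|^2$.

(ii) Up to a negligible error, the expectation is $\prod_k\E e^{ix_kW}$, where $W=\sum_l\ip{t_l}{e^{ij_lU_1}}$. We have $\E W=0$ and $|W|\le qRb$. The value that occurs once gives $\E W^2\ge b^2/8$. If $1/2\le qRb|x_k|\le1$, Taylor's formula yields
$$
|\E e^{ix_kW}|\le1-x_k^2\E W^2/3\le1-(96q^2R^2)^{-1}.
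$$
By (C3), at least $cL$ multiples $k$ of $Q$ satisfy this condition.
\end{proof}

\begin{lemma}\label{l:ent}
We have $0<H<\infty$. Let $0<\eta<1-(1-\eps)^\al$. Then
\begin{enumerate}[(i)]
\item $\sum_h|\hat e_t(h)|^2\ind{|\hat e_t(h)|^2<m^{\eta-1}}\le m^{-c}$ for $|t|\le(1-\eps)b$;
\item $\sum_h|\hat e'_t(h)|^2\ind{|\hat e'_t(h)|^2>1/m}\le m^{-c}$ for $(1+\eps)b\le|t|\le Rb$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1+\al/2\le p\le3$ put
$$
\varphi_p(x)=\log\sum_{h\in\Z}|J_h(x)|^p,\qquad \kappa(p)=\int_0^\infty\varphi_p(x)\al x^{-\al-1}dx .
$$
We use $\sum_hJ_h^2=1$ and $|J_h(x)|\le(x/2)^{|h|}/|h|!$. They show that $\varphi_p$ is continuous, that it is $O(x^{\min\{p,2\}})$ at zero, and that it is $O(\log x)$ at infinity. So $|\varphi_p|\le C\omega$.

The function $p\mapsto\varphi_p(x)$ is convex and vanishes at $2$, where its derivative is $\frac12\sum_hJ_h^2\log J_h^2$. Its difference quotients at $2$ are monotone in $p$, and hence dominated by $C\omega(x)$. This shows that $0<H<\infty$ and
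\begin{equation}\label{eq:kappa}
\kappa(p)\sim(1-p/2)H,\quad p\to2 .
\end{equation}

The functions $x\mapsto\varphi_p(sx)$, $0\le s\le R$, are locally equicontinuous and dominated by $C\omega$. So (C3) holds for them uniformly in $s$. For $|t|=sb$ we get
$$
\sum_h|\hat e_t(h)|^p\le m^{s^\al\kappa(p)/H+o(1)},\qquad \sum_h|\hat e'_t(h)|^p\le m^{(1-1/Q)s^\al\kappa(p)/H+o(1)} .
$$
For $p<2$, the sum in (i) is at most $m^{(\eta-1)(1-p/2)}\sum_h|\hat e_t(h)|^p$. For $p>2$, the sum in (ii) is at most $m^{p/2-1}\sum_h|\hat e'_t(h)|^p$. Recall that $(1-\eps)^\al<1-\eta$ and $(1-1/Q)(1+\eps)^\al>1$. By \eqref{eq:kappa}, both exponents are negative, uniformly in $s$, if $p$ is close to $2$.
\end{proof}

\begin{lemma}\label{l:flat}
There are measurable functions $\tilde y_j(t)$ of $t\in A$ and of the primed positions which satisfy \eqref{eq:flat} and $\tilde y_j(-t)=\overline{\tilde y_j(t)}$.
\end{lemma}
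\begin{proof}
Since $y_j(-t)=\overline{y_j(t)}$, it is enough to treat $t$ in a half-plane and to extend by conjugation. Let $g$ be obtained from $e_t'$ by deleting the harmonics with $|\hat e_t'(h)|^2>1/m$. At most $m$ harmonics are deleted, so their sum is bounded by $\sqrt m$. With Lemma \ref{l:ent}(ii), this gives
$$
\|g\|_2\le1,\qquad \sum_h|\hat g(h)|^4\le\frac1m,\qquad \sup|g|\le3\sqrt m,\qquad \|g-e_t'\|_2^2\le m^{-c}.
$$
Put $B(x)=\sum_j\nu_jg(jU)e^{ijx}$. Then
$$
\E\int_0^{2\pi}|B(x)|^4\frac{dx}{2\pi}\le L^4\sum_{j_1+j_2=j_3+j_4}|\mathcal K(\mathbf j)|,
$$
where, by \eqref{eq:orth},
$$
\mathcal K(\mathbf j)=\E\,g(j_1U)g(j_2U)\overline{g(j_3U)g(j_4U)}=\sum_{j_1h_1+j_2h_2=j_3h_3+j_4h_4}\hat g(h_1)\hat g(h_2)\overline{\hat g(h_3)\hat g(h_4)} .
$$
Let $\Lambda=\Lambda(j_1,j_2,-j_3,-j_4)$. It contains $(1,1,1,1)$, and in the last sum $(h_{1k},\dots,h_{4k})\in\Lambda$ for every $k$. The number of $\mathbf j$ with $\dim\Lambda=r$ is at most $L^Cm^{4-r}$. There are three cases.

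If $r=1$, then $h_1=\dots=h_4$, so $|\mathcal K(\mathbf j)|\le1/m$.

If $r=2$, consider the four coordinates as linear forms on $\Lambda$. All of them equal one at $(1,1,1,1)$, so any two are either equal or linearly independent. If three were equal, orthogonality to $(j_1,j_2,-j_3,-j_4)$ would make the fourth equal to them, and $r$ would be $1$. Hence the four forms can be split into two pairs of independent forms. In the sum defining $\mathcal K(\mathbf j)$, each of the corresponding pairs of $h$'s determines all four. The Cauchy--Schwarz inequality gives $|\mathcal K(\mathbf j)|\le\|g\|_2^4\le1$.

If $r=3$, then $|\mathcal K(\mathbf j)|\le\sup|g|^2\,\|g\|_2^2\le9m$.

Each case contributes at most $L^Cm^2$, so $\E\int|B|^4\le L^Cm^2$. Let $\tilde B=B\ind{|B|\le\sqrt m\,e^{\sqrt L}}$, and let $\tilde y_j(t)$, $1\le j\le m$, be the Fourier coefficients of $\tilde B$. The kernel $\sum_{j=1}^me^{ijx}$ has mean modulus at most $CL$. This gives the first bound in \eqref{eq:flat}. By Bessel's inequality,
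$$
\E\sum_j|\tilde y_j(t)-\nu_jg(jU)|^2\le\E\int_0^{2\pi}|B-\tilde B|^2\frac{dx}{2\pi}\le L^Cme^{-2\sqrt L}.
$$
Finally, $\E\sum_j|y_j(t)-\nu_jg(jU)|^2\le Cm^{1-c}$. The second bound in \eqref{eq:flat} follows.
\end{proof}

\begin{lemma}\label{l:ker}
The even $n$-periodic function $k_n$ satisfies $k_n(0)=0$ and $\sum_{u\bmod n}k_n(u)=0$. For $|u|\le n/2$ put $v=m|u|/n$. Then
$$
|k_n(u)|\le C\frac{\log(2+v)}{1+v},\qquad k_n(u)=\frac{\operatorname{Si}(2\pi v)-\sin(2\pi v)}{2\pi v}+o(1),
$$
the latter uniformly for bounded $v>0$. The limit is positive, and $\sum_{u\bmod n}|k_n(u)|^p\le C_pn/m$ for $p>1$.
\end{lemma}
\begin{proof}
The identities follow from $\sum_j\nu_j=0$ and $\sum_{u\bmod n}\cos(u\la_j)=0$. The limit is that of the Riemann sums for $-\int_0^1(1+\log x)\cos(2\pi vx)\,dx$.

For $v\le2$ the bound follows from \eqref{eq:nu}. Let $v>2$. The terms with $j\le m/v$ contribute at most $Cv^{-1}\log v$. For larger $j$, the $\nu_j$ are monotone and bounded by $C\log v$, while the partial sums of $\cos(u\la_j)$ are $O(m/v)$. Summation by parts gives the same bound. The estimate of the $p$-th powers follows.

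The function $\operatorname{Si}(x)-\sin x$ vanishes at zero and increases on $(0,\pi]$. For $x\ge\pi$ we have $\operatorname{Si}(x)\ge\operatorname{Si}(2\pi)>1$. This proves positivity.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGG} R.~Arratia, L.~Goldstein, and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.}, 17:9--25, 1989.
\bibitem{vBE} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BS} R.~Biswas and A.~Sen. Limiting eigenvalue distribution of heavy-tailed Toeplitz matrices. arXiv:2304.12564, 2023.
\bibitem{CMS} S.~U. Can, T.~Mikosch, and G.~Samorodnitsky. Weak convergence of the function-indexed integrated periodogram for infinite variance processes. \emph{Bernoulli}, 16:995--1015, 2010.
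\bibitem{DR} R.~Davis and S.~Resnick. Limit theory for the sample covariance and correlation functions of moving averages. \emph{Ann. Statist.}, 14:533--558, 1986.
\bibitem{DF} D.~Dolgopyat and B.~Fayad. Deviations of ergodic sums for toral translations I. Convex bodies. \emph{Geom. Funct. Anal.}, 24:85--115, 2014.
\bibitem{Ess} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 9:290--308, 1968.
\bibitem{FL} D.~Freedman and D.~Lane. The empirical distribution of the Fourier coefficients of a sequence of independent, identically distributed long-tailed random variables. \emph{Z. Wahrsch. Verw. Gebiete}, 58:21--39, 1981.
\bibitem{GPH} J.~Geweke and S.~Porter-Hudak. The estimation and application of long memory time series models. \emph{J. Time Ser. Anal.}, 4:221--238, 1983.
\bibitem{HDB} C.~M. Hurvich, R.~Deo, and J.~Brodsky. The mean squared error of Geweke and Porter-Hudak's estimator of the memory parameter of a long-memory time series. \emph{J. Time Ser. Anal.}, 19:19--46, 1998.
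\bibitem{HMS} C.~M. Hurvich, E.~Moulines, and P.~Soulier. The FEXP estimator for potentially non-stationary linear time series. \emph{Stochastic Process. Appl.}, 97:307--340, 2002.
\bibitem{KSS} J.~Kampf, G.~Shevchenko, and E.~Spodarev. Nonparametric estimation of the kernel function of symmetric stable moving average random functions. arXiv:1706.06289, 2017.
\bibitem{Kes} H.~Kesten. Uniform distribution mod 1. \emph{Ann. of Math.}, 71:445--471, 1960.
\bibitem{KM} C.~Kl\"uppelberg and T.~Mikosch. Spectral estimates and stable processes. \emph{Stochastic Process. Appl.}, 47:323--344, 1993.
\bibitem{Kni} K.~Knight. On the empirical measure of the Fourier coefficients with infinite variance data. \emph{Statist. Probab. Lett.}, 12:109--117, 1991.
\bibitem{KT95} P.~S. Kokoszka and M.~S. Taqqu. Fractional ARIMA with stable innovations. \emph{Stochastic Process. Appl.}, 60:19--47, 1995.
\bibitem{KT96} P.~S. Kokoszka and M.~S. Taqqu. Parameter estimation for infinite variance fractional ARIMA. \emph{Ann. Statist.}, 24:1880--1913, 1996.
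\bibitem{Kun} H.~R. K\"unsch. Statistical aspects of self-similar processes. In \emph{Proc. First World Congress of the Bernoulli Society}, vol.~1, pages 67--74. VNU Science Press, 1987.
\bibitem{LWZ} R.~LePage, M.~Woodroofe, and J.~Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.}, 9:624--632, 1981.
\bibitem{MGKA} T.~Mikosch, T.~Gadrich, C.~Kl\"uppelberg, and R.~J. Adler. Parameter estimation for ARMA models with infinite variance innovations. \emph{Ann. Statist.}, 23:305--326, 1995.
\bibitem{PS} P.~C.~B. Phillips and K.~Shimotsu. Local Whittle estimation in nonstationary and unit root cases. \emph{Ann. Statist.}, 32:656--692, 2004.
\bibitem{Res} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.
\bibitem{RobB} P.~M. Robinson. Gaussian semiparametric estimation of long range dependence. \emph{Ann. Statist.}, 23:1630--1661, 1995.
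\bibitem{RobA} P.~M. Robinson. Log-periodogram regression of time series with long range dependence. \emph{Ann. Statist.}, 23:1048--1072, 1995.
\bibitem{ST} S.~Stoev and M.~S. Taqqu. Asymptotic self-similarity and wavelet estimation for long-range dependent fractional autoregressive integrated moving average time series with stable innovations. \emph{J. Time Ser. Anal.}, 26:211--249, 2005.
\bibitem{TT} M.~S. Taqqu and V.~Teverovsky. On estimating the intensity of long-range dependence in finite and infinite variance time series. In \emph{A Practical Guide to Heavy Tails}, pages 177--217. Birkh\"auser, 1998.
\bibitem{Vel} C.~Velasco. Non-Gaussian log-periodogram regression. \emph{Econometric Theory}, 16:44--79, 2000.
\end{thebibliography}
\end{document}
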